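\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{qu}[theorem]{Question}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Non-invariance of the Brauer--Manin obstruction]
{Short proofs of the non-invariance of the Brauer--Manin obstruction for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a nontrivial extension of number fields. Under a conjecture of Stoll, H.~Wu found surfaces on which the Brauer--Manin obstruction accounts for weak approximation, respectively for a failure of the Hasse principle, over $K$ but not over $L$. We give short proofs of both theorems. The first surface is the blow-up of a product of curves at one closed point. The second is a hypersurface in a product of three curves, analysed by comparing valuations. One further compactness argument removes the conjecture from the second theorem for every $L/K$. We also remove it from the first theorem when $K=\QQ$.
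\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Call a variety \emph{nice} if it is smooth, projective and geometrically connected. For a nice variety $X$ over a number field $K$, Manin \cite{Ma71} introduced a closed set of adelic points $X(\AA_K)^{\Br}$ with
\[
X(K)\subset X(\AA_K)^{\Br}\subset X(\AA_K).
\]
If the left-hand set is empty and the right-hand one is not, $X$ is a \emph{counterexample to the Hasse principle}. The counterexample is \emph{explained by the Brauer--Manin obstruction} when the middle set is empty too. For a finite set $S$ of places, let $\pr^S$ be the map that forgets the components in $S$. \emph{Weak approximation with Brauer--Manin obstruction off $S$} means that $X(K)$ is dense in $\pr^S(X(\AA_K)^{\Br})$. Stoll \cite{St07} conjectured that every nice curve has this property off the set $\infty_K$ of archimedean places. For surfaces it can fail \cite{Sk99,HS14}.

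\subsection{Questions}
Following Liang \cite{Li18} and Wu \cite{Wu20,Wu21}, we consider a nontrivial finite extension $L/K$ and ask what $X_L$ inherits from $X$.

\begin{qu}\label{qu:WA}
When $X(K)\neq\emptyset$, does weak approximation with Brauer--Manin obstruction off $S$ pass from $X$ to $X_L$, off the places above $S$?
\end{qu}

\begin{qu}\label{qu:HP}
When both $X$ and $X_L$ are counterexamples to the Hasse principle, does $X(\AA_K)^{\Br}=\emptyset$ imply $X_L(\AA_L)^{\Br}=\emptyset$?
\end{qu}

\subsection{Main results}
We reprove the two main theorems of \cite{Wu21}, namely Theorems 4.1.7 and 4.2.9 there, and then weaken their hypothesis.

\subsubsection{A negative answer to Question \ref{qu:WA}}
Under Stoll's conjecture, threefold counterexamples were given by Liang \cite{Li18} for a suitable quadratic extension of any $K$, and by Wu \cite{Wu20} for all extensions. The result for surfaces is proved in \cite{Wu21}, and by the same method in \cite{Wu22}.

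\begin{thm}[Theorem \ref{thm:WA}]\label{thm:A}
Let $L/K$ be a nontrivial extension of number fields, and assume Stoll's conjecture over $K$. Then some nice surface $X$ over $K$ has the following properties.
\begin{itemize}
\item $X(K)\neq\emptyset$, and weak approximation with Brauer--Manin obstruction holds for $X$ off $\infty_K$.
\item It fails for $X_L$ off every finite set of places of $L$.
\end{itemize}
\end{thm}

For $K=\QQ$ and arbitrary $L$ the conjecture is not needed (Proposition \ref{prop:WA}). We do not know how to remove it for general $K$.

\subsubsection{A negative answer to Question \ref{qu:HP}}
Again under the conjecture, Wu \cite{Wu20} gave threefold counterexamples when $[L:K]$ is odd or $L$ has a real place. In \cite{Wu21} he obtained surfaces, for all extensions.

\begin{thm}[Theorem \ref{thm:HP}]\label{thm:B}
Let $L/K$ be a nontrivial extension of number fields, and assume Stoll's conjecture over $K$. Then some nice surface $X$ over $K$ has the following properties.
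\begin{itemize}
\item $X(\AA_K)\neq\emptyset$ and $X(\AA_K)^{\Br}=\emptyset$.
\item $X(L)=\emptyset$ and $X_L(\AA_L)^{\Br}\neq\emptyset$.
\end{itemize}
\end{thm}

Here the conjecture can be removed for every $L/K$ (Proposition \ref{prop:HP}), which appears to be new. In \cite{Wu21} both theorems are made unconditional for $\QQ(i)/\QQ$, with the help of a computer.

\subsubsection{Main ideas behind the constructions}
Like Wu, we follow Poonen \cite{Po10} in mapping $X$ to a curve $C$ with finitely many $L$-points, and Harpaz and Skorobogatov \cite{HS14} in making one fibre a union of lines. Wu prescribes the fibre over every point of $C(L)$. To do so he designs two curves, puts them in a pencil, and pulls the pencil back along a map $C\to\PP^1$ with prescribed values and controlled branching. We need only one special fibre.

For Theorem \ref{thm:A}, a blow-up of $C\times\PP^1$ creates that fibre. For Theorem \ref{thm:B}, we use the surface
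\[
s\,(x^5-q)(y^5-q)=q^{N+2}f(x)f(y),\qquad s^{d}=f(t)m(t).
\]
Here $m$ defines $L/K$, the quintic $f$ has a root everywhere locally but none in $L$, and $d=\deg (fm)$. At places dividing $q$, the first equation forces $q^N$ to divide $s$. For large $N$, this disposes at once of all fibres over points of $C(L)$ with $s\neq0$. The one polynomial $f$ provides both the local points of $X$ and the lines in the fibres with $s=0$.

Several parts of the proofs in \cite{Wu21} thereby disappear:
\begin{itemize}
\item the six auxiliary prime elements, and with them ray class fields, the \v{C}ebotarev theorem and the Hilbert symbol computations;
\item the second singular curve and its local analysis;
\item the choice of a map by Riemann--Roch, and the base change along it;
\item the Lang--Weil estimate;
\item both computations of the Brauer group of a singular curve.
\end{itemize}
What we still use is listed in Section \ref{sec:prelim}. All of it is used in \cite{Wu21} as well.

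Some further ideas are borrowed. Moving a local point along a component of a singular conic is due to P\'al; see \cite[\S2]{HS14} and \cite{CTPS16}. Nor do we claim the observation that a blow-up can destroy density in the Brauer--Manin set; compare \cite[\S6]{CTPS16}. The grid of lines and the use of coprime degrees in Lemma \ref{lem:brauer} come from the proof of \cite[Proposition 3.1]{HS14}, of which only the reciprocity step turns out to be needed. Multiplying a cubic by its quadratic resolvent is a classical way to obtain local roots; see \cite{BB96,So08} on such polynomials. Finally, $C$ is a variant of the plane curve behind \cite[Lemma 4.0.4]{Wu20}.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $L=K(\theta)\neq K$, and $m\in K[t]$ is the minimal polynomial of $\theta$. A polynomial and its homogenization are denoted by the same letter. The ring of integers of a non-archimedean local field $F$ is $\Ocal_F$.

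Besides Hensel's lemma and weak approximation on $\PP^1$, we use the following standard facts.
\begin{itemize}
\item A nice curve of genus at least $2$ has finitely many points over any number field \cite{Fa83}.
\item In characteristic $0$, all but finitely many members of a pencil on a smooth variety are smooth off the base locus. An effective ample divisor on a nice variety of dimension at least $2$ is geometrically connected. See \cite[III.10.7 and III.7.9]{Ha77}.
\item $\Br(\PP^1_F)=\Br(F)$ for a field $F$ of characteristic $0$.
\item Restriction to a finite extension of a local field multiplies the invariant of a Brauer class by the degree. The local invariants of a Brauer class of a number field add up to $0$ (reciprocity).
\end{itemize}
Recall that $X(\AA_K)^{\Br}$ consists of the $(M_v)$ such that $\sum_v\inv_v\alpha(M_v)=0$ for all $\alpha\in\Br(X)$. This set is functorial in $X$.

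Fix an odd prime number $p$ that is unramified in $L/\QQ$, and put
\[
f_3=t^3+t^2+p,\qquad f_2=t^2+4p+27p^2,\qquad f=f_2f_3 .
\]
The roots of $f_2$ are the square roots of the discriminant of $f_3$.

\begin{lemma}\label{lem:f}
The polynomials $f_2$ and $f_3$ are irreducible over $L$. Their product $f$ has a root in every completion of $\QQ$, hence in every completion of $K$ or $L$.
\end{lemma}

\begin{proof}
The Galois closure $L'$ of $L/\QQ$ is unramified at $p$, and $f_2$ is Eisenstein at $p$. So $f_2$ has no root in $L'$. The cubic $f_3$ is irreducible modulo $2$, hence over $\QQ$. If it had a root in $L'$ it would split in $L'$, and so would $f_2$. This proves the first claim.

The cubic has a real root. Modulo a prime $\ell$ it is never of the form $(t-a)^3$, since $-3a=1$ and $3a^2=0$ are incompatible. So if it is reducible modulo $\ell$, it has a simple root in $\FF_\ell$, which lifts to $\QQ_\ell$. Otherwise its splitting field over $\QQ_\ell$ is the unramified cubic extension. Then its discriminant is a square in $\QQ_\ell$, and $f_2$ has a root in $\QQ_\ell$.
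\end{proof}

\section{Stoll's conjecture for curves}

\begin{conjecture}[{\cite[Conjecture 9.1]{St07}}]\label{conj}
Every nice curve over $K$ satisfies weak approximation with Brauer--Manin obstruction off $\infty_K$.
\end{conjecture}

For a nice curve $C$ with $C(K)$ finite, this says that
\begin{equation}\label{eq:stoll}
\pr^{\infty_K}\bigl(C(\AA_K)^{\Br}\bigr)=C(K).
\end{equation}
We need \eqref{eq:stoll} for just one curve. Let $d=5+[L:K]$, and define $C\subset\PP^2_K$ by
\[
u_0^d=f(u_1,u_2)\,m(u_1,u_2).
\]
Put $s=u_0/u_2$, viewed as a morphism $C\to\PP^1$, and $Q=(0:\theta:1)\in C(L)$.

\begin{lemma}\label{lem:C}
The curve $C$ is nice, and the following hold.
\begin{enumerate}
\item $C(L)$ is finite, $C(K)\neq\emptyset$, and $Q\notin C(K)$.
\item On $C$, the forms $u_0$ and $u_2$ have only simple zeros and no common zero. No zero of $s$ is $K$-rational.
\end{enumerate}
\end{lemma}

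\begin{proof}
The monic polynomials $f_2,f_3,m$ are irreducible over $K$ of degree at least $2$. They are distinct, as only $m$ has a root in $L$. So $fm$ is separable and has no root in $K$. Hence $C$ is a smooth plane curve of degree $d\geq7$, and $C(L)$ is finite by Faltings's theorem. We have $(1:1:0)\in C(K)$, and $Q\notin C(K)$ because $\theta\notin K$. Each of the lines $u_0=0$ and $u_2=0$ meets $C$ in $d$ distinct geometric points, and $(0:1:0)\notin C$. The zeros of $s$ are the points $(0:\xi:1)$ with $\xi$ a root of $fm$.
\end{proof}

\section{Main results}

\subsection{Non-invariance of weak approximation with Brauer--Manin obstruction}
This subsection uses only part (1) of Lemma \ref{lem:C}.

\begin{theorem}\label{thm:WA}
Assume \eqref{eq:stoll}. Let $X$ be the blow-up of $C\times\PP^1$ at the closed point underlying $(Q,0)$. Then $X$ is a nice surface over $K$ with the following properties.
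\begin{itemize}
\item $X(K)$ is nonempty and dense in $\pr^{\infty_K}(X(\AA_K)^{\Br})$.
\item For every finite set $T$ of places of $L$, the set $X(L)$ is not dense in $\pr^{T}(X_L(\AA_L)^{\Br})$.
\end{itemize}
\end{theorem}

\begin{proof}
The centre of the blow-up is smooth, so $X$ is nice. Since $Q\notin C(K)$, the fibre of $X\to C$ over each point of $C(K)$ is $\PP^1_K$. In particular $X(K)\neq\emptyset$. By \eqref{eq:stoll} and functoriality, each element of $\pr^{\infty_K}(X(\AA_K)^{\Br})$ has all its components in one such fibre. Weak approximation on that fibre gives the first assertion.

The fibre of $X_L$ over $Q$ consists of two copies $E_1,E_2$ of $\PP^1_L$, meeting in one $L$-point $R$. Choose distinct places $w_1,w_2\notin T$ and points $M_{w_i}\in E_i(L)\setminus\{R\}$. Put $M_w=R$ at all other places. Any $\alpha\in\Br(X_L)$ is constant on each $E_i$, so $\alpha(M_w)=\alpha(R)$ for all $w$. By reciprocity, $(M_w)\in X_L(\AA_L)^{\Br}$.

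Let $Y$ be the union of the fibres over the finitely many other points of $C(L)$. Then $(M_w)$ satisfies two open conditions: its $w_1$-component avoids $E_2\cup Y$, and its $w_2$-component avoids $E_1\cup Y$. No $L$-point satisfies both, because $X(L)\subset E_1\cup E_2\cup Y$.
\end{proof}

\subsection{Non-invariance of the Brauer--Manin obstruction to the Hasse principle}
Call an integer $q>1$ \emph{admissible} if it is a product of distinct primes unramified in $L/\QQ$. For Theorem \ref{thm:B} one may simply take $q=p$. For admissible $q$ and $N\geq1$, put $g=t^5-q$ and define $X=X_{q,N}\subset C\times\PP^1\times\PP^1$ by
\begin{equation}\label{eq:X}
u_0\,g(x)\,g(y)=q^{N+2}\,u_2\,f(x)\,f(y),
\end{equation}
where $x=(x_0:x_1)$ and $y=(y_0:y_1)$.

\subsubsection{Preparation lemmas}

\begin{lemma}\label{lem:nice}
For fixed $q$ and all large $N$, the hypersurface $X$ is a nice surface.
\end{lemma}

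\begin{proof}
It is an ample divisor, hence geometrically connected. As $N$ varies, it runs through distinct members of the pencil $a_1a_2a_3=\lambda b_1b_2b_3$, where
\[
(a_1,b_1)=(u_0,u_2),\quad (a_2,b_2)=(g(x),f(x)),\quad (a_3,b_3)=(g(y),f(y)).
\]
So it suffices to check smoothness at each geometric base point, for $\lambda\neq0,\infty$.

On the $i$-th factor, $a_i$ and $b_i$ have only simple zeros and no common zero. For $i=1$ this is Lemma \ref{lem:C}. For $i=2,3$ it holds because $g,f_2,f_3$ are distinct monic irreducible polynomials over $\QQ$. At a base point, $\{i:a_i=0\}$ and $\{i:b_i=0\}$ are therefore disjoint nonempty subsets of $\{1,2,3\}$. One of them is a singleton $\{i\}$. Let the $i$-th coordinate vary and keep the other two fixed. Then one side of the equation has a simple zero at the point, while the other side vanishes identically. So the equation has nonzero differential there.
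\end{proof}

\begin{lemma}\label{lem:val}
Let $F$ be the completion of $K$ or $L$ at a place dividing $q$. If $(P,x,y)\in X(F)$, then $s(P)\in q^N\Ocal_F$.
\end{lemma}

\begin{proof}
As $q$ is admissible, it is a uniformizer of $F$. Scale the coordinates of $x$ to be integral and not both divisible by $q$, and likewise for $y$. Then $g(x)=x_0^5-qx_1^5$ and $g(y)$ have valuation $0$ or $1$, and $f(x)f(y)$ is integral. So \eqref{eq:X} gives $u_0\in q^Nu_2\Ocal_F$. Since $u_0$ and $u_2$ do not both vanish, the claim follows.
\end{proof}

\begin{lemma}\label{lem:brauer}
The set $X_L(\AA_L)^{\Br}$ is nonempty.
\end{lemma}

\begin{proof}
We work in the fibre over $Q$, which is the curve $f(x)f(y)=0$ in $\PP^1_L\times\PP^1_L$. For each place $w$ of $L$, choose a root $\xi_w\in L_w$ of $f$ and put $M_w=(\xi_w,0)$. Let $\alpha\in\Br(X_L)$.

Let $j\in\{2,3\}$, and let $\eta$ be a root of $f_j$. The field $F=L(\eta)$ has degree $j$ over $L$ by Lemma \ref{lem:f}. On the $F$-line $y=\eta$, the class $\alpha$ is a constant $\beta\in\Br(F)$. On the $L_w$-line $x=\xi_w$, it is the constant $\alpha(M_w)$. For each place $w'$ of $F$ above $w$, both lines pass through the $F_{w'}$-point $(\xi_w,\eta)$. Evaluating $\alpha$ there gives
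\[
\inv_{w'}\beta=[F_{w'}:L_w]\,\inv_w\alpha(M_w).
\]
Summing over all places $w'$ of $F$, we get $0=j\sum_w\inv_w\alpha(M_w)$ by reciprocity. This holds for both $j=2$ and $j=3$, so the sum is $0$.
\end{proof}

\subsubsection{The theorem}

\begin{theorem}\label{thm:HP}
Fix an admissible $q$. For all large $N$, the surface $X=X_{q,N}$ is nice and has the following properties.
\begin{enumerate}
\item $X(\AA_K)\neq\emptyset$, $X_L(\AA_L)^{\Br}\neq\emptyset$ and $X(L)=\emptyset$.
\item If \eqref{eq:stoll} holds, then $X(\AA_K)^{\Br}=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a place $w\mid q$ of $L$. Since $C(L)$ is finite, for all large $N$ we have
\begin{equation}\label{eq:N}
P\in C(L),\quad s(P)\in q^N\Ocal_{L_w}\quad\Longrightarrow\quad s(P)=0.
\end{equation}
By Lemma \ref{lem:nice} we may also assume that $X$ is nice.

(1) For any place $v$ of $K$, a root $\xi\in K_v$ of $f$ gives the point $((0:\xi:1),\xi,0)$ of $X(K_v)$. The second claim is Lemma \ref{lem:brauer}. If $(P,x,y)\in X(L)$, then $s(P)=0$ by Lemma \ref{lem:val} and \eqref{eq:N}. So $f(x)f(y)=0$, contrary to Lemma \ref{lem:f}.

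(2) Suppose that $X(\AA_K)^{\Br}\neq\emptyset$. By \eqref{eq:stoll} and functoriality, the fibre over some $P\in C(K)$ has a point at every finite place of $K$. It then has an $L_w$-point. Again $s(P)=0$ by Lemma \ref{lem:val} and \eqref{eq:N}, contrary to Lemma \ref{lem:C}(2).
\end{proof}

This completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\section{Unconditional results}

This section goes beyond the statements of \cite{Wu21} and is not needed for them. It uses two theorems of Stoll about a nice curve $D$ of positive genus over $K$. He states them for the set cut out by finite abelian descent, which for curves is the Brauer--Manin set \cite[\S7]{St07}.
\begin{itemize}
\item[(S1)] Let $Z\subset D$ be a finite subscheme. If some $(P_v)\in D(\AA_K)^{\Br}$ has $P_v\in Z(K_v)$ for a set of places of density $1$, then $Z(K)\neq\emptyset$ \cite[Theorem 8.2]{St07}.
\item[(S2)] If $D$ has a nonconstant morphism to an abelian variety over $K$ with finite Mordell--Weil and Tate--Shafarevich groups, then \eqref{eq:stoll} holds for $D$ \cite[Theorem 8.6]{St07}.
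\end{itemize}

\subsection{The Hasse principle over any number field}

\begin{prop}\label{prop:HP}
Theorem \ref{thm:B} holds for every nontrivial extension $L/K$, without Stoll's conjecture.
\end{prop}

\begin{proof}
For admissible $q$ and $N\geq1$, consider the compact set
\[
B_{q,N}=\bigl\{(P_v)\in C(\AA_K)^{\Br}: s(P_v)\in q^N\Ocal_{K_v}\text{ for all }v\mid q\bigr\}.
\]
A point lying in all these sets would have $s(P_v)=0$ for almost all $v$. By (S1), $s$ would then have a $K$-rational zero, contrary to Lemma \ref{lem:C}(2). So finitely many of the sets have empty intersection. Now $B_{q',N'}\subset B_{q,N}$ whenever $q\mid q'$ and $N\leq N'$, and a least common multiple of admissible integers is admissible. Hence there is an admissible $q$ with $B_{q,N}=\emptyset$ for all large $N$.

By Lemma \ref{lem:val}, the projection to $C$ maps $X_{q,N}(\AA_K)^{\Br}$ into $B_{q,N}$. So $X_{q,N}(\AA_K)^{\Br}$ is empty for large $N$. Theorem \ref{thm:HP}(1) gives the other properties.
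\end{proof}

\subsection{Weak approximation over the rationals}

\begin{prop}\label{prop:WA}
Suppose that some elliptic curve $E$ over $K$ has finite Mordell--Weil and Tate--Shafarevich groups. Then Theorem \ref{thm:A} holds for every nontrivial extension $L/K$, without Stoll's conjecture. This applies to $K=\QQ$.
\end{prop}

\begin{proof}
Take a Weierstrass equation $y^2=G(x)$ for $E$ with $G(0)\neq0$. Then $E$ is birational to $y^2=H(x)$, where $H(x)=x^4G(1/x)$ is a separable quartic with $H(0)=0$. Choose $c\in K^\times$ such that no nonzero root of $H$ is a critical value of $c\,t\,m(t)$. As $t\,m(t)$ is separable, so is $H(c\,t\,m(t))$, and its degree is at least $12$.

The nice model $D$ of $y^2=H(c\,t\,m(t))$ thus has genus at least $2$, so $D(L)$ is finite. It contains the $K$-point $(t,y)=(0,0)$ and the $L$-point $(\theta,0)\notin D(K)$. It dominates $E$, so it satisfies \eqref{eq:stoll} by (S2). The proof of Theorem \ref{thm:WA} now applies with $D$ and $(\theta,0)$ in place of $C$ and $Q$. Over $\QQ$ one can take for $E$ the curve $y^2=x^3-x$, by \cite{Ru87}.
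\end{proof}

\end{document}
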